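\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Exact asymptotics of clustering coefficients in Barab\'asi-Albert networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate clustering coefficients in Barab\'asi-Albert networks rigorously, without a mean field assumption. The mean clustering of a node of given age, of the nodes of given degree, and of the whole network is found up to relative errors that decay as a power of the network size $t$. The known mean field formulas are not asymptotically exact. With two links per new node, the coefficient of the whole network behaves as $(3-\pi^2/4)(\ln t)^2/t$, and old nodes have a mean clustering of order $(\ln t)^3/t$. We also find the limiting distribution of the coefficient of the whole network and show that it is not Gaussian.
\end{abstract}
\maketitle

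{\it Introduction.} Two friends of one person often know each other, and neighbors behave similarly in many technological and biological networks (for a review see \cite{review}). Along with a broad degree distribution and short distances, an abundance of triangles is a standard test of a network model. To interpret the test one has to know how much clustering is produced by growth and by hubs alone.

The usual point of reference is the Barab\'asi-Albert (BA) model \cite{BA}. We take it in the form used in simulations, without loops or multiple links. The initial network is a complete graph on $m\ge2$ nodes, and nodes are labeled by their times of birth. Node $s+1$ is linked to a set $U_s$ of $m$ different older nodes. These are drawn one after another with probabilities proportional to their degrees $k_j(s)$, and repeated draws are discarded.

Let $E_i$ be the number of triangles containing node $i$. In a network of size $t$ the clustering coefficients of the node and of the whole network are \cite{WS}
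\begin{equation}
C_i=f_{k_i}E_i,\qquad f_k=\frac{2}{k(k-1)},\qquad C=\frac1t\sum_iC_i .
\end{equation}
The value commonly quoted for BA networks is
\begin{equation}\label{old}
C\approx\frac{m-1}{8}\frac{(\ln t)^2}{t}.
\end{equation}
Calculations with continuous degrees give this size dependence and a clustering independent of the degree \cite{KE,SAK,BPS}. Fronczak, Fronczak and Ho\l yst \cite{FFH} observed that $C_i$ does depend on the node. Their mean field theory gives a formula for $C_i(t)$ and replaces the factor $(m-1)/8$ by
\begin{equation}\label{mf}
A_m^{\rm MF}=\frac{6m^2(m+1)^2}{8(m-1)(6m^2+8m+3)} .
\end{equation}
Master equations for links and triangles with discrete degrees were later solved and compared with simulations in \cite{FAB}.

The rigorous results known to us concern other quantities or other models. For a multigraph version of the model, Bollob\'as and Riordan \cite{BR} found the mean number of triangles. They proved (\ref{old}) for the transitivity, which weights node $i$ by $k_i(k_i-1)$ and is therefore dominated by large degrees. Other degree exponents were treated in \cite{EN,GS}, and Dey and Terlov \cite{DT} recently obtained the limiting distribution of the total number of triangles. The theorems on local clustering in \cite{KP} require an explicit triangle-forming step, which the BA model lacks.

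In this paper we solve the problem of \cite{FFH} for every fixed $m\ge2$. Let $C(k)$ be the mean clustering of the nodes of degree $k$. We prove that
\begin{equation}\label{lead}
C(k)\sim\frac{m-1}{8}\frac{(k+1)(k+2)}{k(k-1)}\frac{(\ln t)^2}{t},\qquad
\langle C\rangle\sim A_m\frac{(\ln t)^2}{t},
\end{equation}
where
\begin{equation}\label{Am}
A_m=\frac{m(m^2-1)}{4}\sum_{k\ge m}\frac1{k^2(k-1)} .
\end{equation}
The complete formulas for $\langle C_i\rangle$, $C(k)$ and $\langle C\rangle$, with all logarithmic corrections, are Eqs.~(\ref{Ci}), (\ref{Ck}) and (\ref{C}). The limiting distribution of $C$ is given by (\ref{law}). As in \cite{SAK,BPS}, we follow the triangles of a node together with the degrees of its neighbors. However, we do so separately for each possible history of its degree, and then sum over histories with controlled errors.

{\it Degree history approach.} We write $\langle X\rangle$ for the ensemble average, $\langle X;\Omega\rangle$ for the average of $X$ times the indicator of an event $\Omega$, and $\|X\|_r=\langle|X|^r\rangle^{1/r}$. The symbols $P_s$ and $\langle\cdot\rangle_s$ denote conditioning on the network at time $s$. The letter $c$ is a positive constant that may change from line to line. Constants may depend on $m$, on the order $r$ of a moment, and on the exponent $\eta$ introduced below. A quantity is {\it negligible} if it decays faster than every power of the network size.

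We begin with the attachment probabilities. Let $K_s$ be the largest degree and $D_s=2ms-m(m+1)$ the total degree. The nodes not yet drawn in a given step have total degree at least $m(s-m+1)$. Hence an ordered list of $m$ different nodes is drawn with probability $\prod(k_j/D_s)[1+O(K_s/s)]$. Summing over unspecified entries, we get for different nodes $j_1,\dots,j_r$ and $r\le m$
\begin{equation}\label{att}
P_s(j_1,\dots,j_r\in U_s)=\frac{m!}{(m-r)!}\prod_{l=1}^r\frac{k_{j_l}}{2ms}\;[1+O(K_s/s)] .
\end{equation}
Since no degree exceeds $s$, we also have $P_s(j\in U_s)\le mk_j/[D_s-(m-1)s]\le\theta k_j/s$ for large $s$, with a constant $\theta<1$.

Degrees are controlled by the rising factorials $k^{(r)}=k(k+1)\cdots(k+r-1)$ \cite{Mori}, which satisfy
\[
\langle k_j^{(r)}(s+1)\rangle_s=k_j^{(r)}\left[1+rP_s(j\in U_s)/k_j\right].
\]
The crude bound gives $\langle k_j^r\rangle=O((s/j)^{r\theta})$. Thus $K_s>s^{\theta'}$ has negligible probability if $\theta<\theta'<1$. Now (\ref{att}) yields
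\[
\langle k_j^{(r)}(s+1)\rangle\le\langle k_j^{(r)}(s)\rangle\left[1+\frac r{2s}+O(s^{\theta'-2})\right]+O(s^{-2}).
\]
Iterating, and then summing over $j$ with $r>2$, we find for every $r$
\begin{equation}\label{mom}
\|k_j(s)\|_r=O(\sqrt{s/j}),\qquad\|K_s\|_r=O(\sqrt s).
\end{equation}

Consider now a single node $i$, and let $R_i$ be the sum of the degrees of its neighbors. Each neighbor that belongs to $U_s$ adds one to $R_i$. If $i\in U_s$, each such neighbor also adds one to $E_i$, and the new node adds $m$ to $R_i$. If $i\notin U_s$, then $E_i$ does not change. Equation (\ref{att}) gives, component by component,
\begin{align}
\big\langle(1,R_i,E_i)(s+1);\,i\in U_s\big\rangle_s&=\frac{k_i}{2s}\Big(1,\;R_i+m,\;E_i+\frac{m-1}{2ms}R_i\Big)[1+O(K_s/s)],\label{hit}\\
\big\langle R_i(s+1);\,i\notin U_s\big\rangle_s&=R_i\Big[1-\frac{k_i-1}{2s}+O(k_iK_s/s^2)\Big].\label{miss}
\end{align}

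Fix $0<\eta<1/8$ and put $\epsilon_s=s^{-(1-\eta)/2}$. We follow the node from a time $a$ with $\max(i,t^\eta)\le a\le t$. Call a time $s\in[a,t]$ {\it irregular} if $K_s>s\epsilon_s$. By (\ref{mom}), the probability that an irregular time exists is negligible. From the first irregular time on, we replace $(k_i,R_i,E_i)$ by an auxiliary chain. This chain moves from $(k,R,E)$ to $(k+1,R+m,E+\frac{m-1}{2ms}R)$ with probability $k/(2s)$, and to $(k,R+R/(2s),E)$ otherwise. All variables are bounded by powers of $t$, so the replacement changes their averages negligibly.

The {\it history} of the node is the set $\omega$ of steps $s\in[a,t)$ at which its degree increases. If $k_i(a)=j$, the degree at time $s$ is $\kappa_s=j+|\omega\cap[a,s)|$. Call $\omega$ {\it tame} if $\kappa_s\le s\epsilon_s$ throughout. All other histories require an irregular time, so their total contribution is negligible. Along a tame history the modified process always obeys (\ref{hit}) and (\ref{miss}) with $\epsilon_s$ in place of $K_s/s$.

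Fix a tame $\omega$. Let $(x_s,\bar R_s,\bar E_s)$ be the average of $(1,R_i,E_i)$ restricted to the event that $k_i(a)=j$ and the history before $s$ agrees with $\omega$. With $g_s=\sqrt{(s+1)/s}$ we obtain the closed equations
\begin{equation}\label{rec}
(x,\bar R,\bar E)_{s+1}=g_s^{-\kappa_s}\times
\begin{cases}
(x_s,\;g_s\bar R_s,\;\bar E_s),&s\notin\omega,\\[1mm]
\dfrac{\kappa_s}{2s}\Big(x_s,\;g_s(\bar R_s+mx_s),\;\bar E_s+\dfrac{m-1}{2ms}\bar R_s\Big),&s\in\omega.
\end{cases}
\end{equation}
Each component holds up to a factor $\exp O(\kappa_s\epsilon_s/s)$ in the first case and $\exp O(\epsilon_s)$ in the second. All terms are nonnegative, so these factors simply multiply. Since $\sum_{s\ge u}\epsilon_s/s=O(\epsilon_u)$, their product is $\exp O(j\epsilon_a+\Xi)$, where $\Xi=\sum_{u\in\omega}\epsilon_u$.

Put $p=\sqrt{a/t}$, $z=\ln(t/a)$ and $w_u=(\sqrt{u+1}-\sqrt u)/\sqrt t$. Then $\prod_sg_s^{-\kappa_s}=p^j\prod_{u\in\omega}\sqrt{(u+1)/t}$. For a history that ends with degree $k$, the solution of (\ref{rec}) is therefore
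\begin{align}
(x_t,\bar E_t)={}&e^{O(j\epsilon_a+\Xi)}\,\frac{(k-1)!}{(j-1)!}\,p^j\prod_{u\in\omega}w_u\nonumber\\
&\times\Big(x_a,\;\;\bar E_a+\frac{m-1}{2m}\sum_{u\in\omega}\frac{\bar R_a}{\sqrt{au}}+\frac{m-1}{2}\sum_{\substack{u,v\in\omega\\u<v}}\frac{x_a}{\sqrt{uv}}\Big).\label{sol}
\end{align}

We now add up the histories with $n=k-j$ elements, assuming $k\le t^{1/2-\eta}$. This is $1/n!$ times a sum over lists $u_1,\dots,u_n$ of different times. By symmetry, only the weights $\prod_{l\le n}w_{u_l}\prod_{l\le d}u_l^{-1/2}$ with $d\le\min(2,n)$ occur. Their sum over {\it all} lists is
\[
(1-p)^{n-d}\Big(\frac z{2\sqrt t}\Big)^d[1+O(1/a)].
\]
After normalization these weights make the $u_l$ independent. If $a\ge t/2$, every value of $u_l$ has probability $O(1/(t-a))$. If $a<t/2$, the value $u$ has probability $O(1/u)$ for $l\le d$ and $O(1/\sqrt{ut})$ for $l>d$. In both cases $\epsilon_{u_l}\le\epsilon_a$, and for $l>d$ the mean of $\epsilon_{u_l}$ is $O(\epsilon_t)$. As $n\epsilon_t\le t^{-\eta/2}$, the mean of $\Xi$ is $O(t^{-c})$, and the mean of $e^{\beta\Xi}$ is $1+O(t^{-c})$ for every fixed $\beta>0$.

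Define
\begin{equation}
G_{j,k}(p)=\binom{k-1}{j-1}p^j(1-p)^{k-j},
\end{equation}
with $G_{j,k}=0$ for $k<j$. These are the transition probabilities of a Yule process over the time $-\ln p$, familiar from the study of degrees \cite{AGS}. Extending the sum to all lists gives
\begin{align}
P(k_i(a)=j,\,k_i(t)=k)&\lesssim x_aG_{j,k},\label{up1}\\
\langle E_i(t);k_i(a)=j,\,k_i(t)=k\rangle&\lesssim\bar E_aG_{j,k}+\frac{(m-1)jz}{4ma}\bar R_aG_{j+1,k}\nonumber\\
&\quad+\frac{(m-1)j(j+1)z^2}{16a}x_aG_{j+2,k}.\label{up2}
\end{align}
Here $\lesssim$ allows a factor $e^{O(j\epsilon_a)}[1+O(t^{-c})]$ and a negligible additive term.

For $j=m$ the reverse inequalities also hold, provided that $t-a\ge t^{1-\eta}$ or $k=m$. Indeed, two of the $u_l$ coincide with probability $O(n^2/(t-a))$ if $a\ge t/2$, and with probability $O(n^2\ln t/t+n/\sqrt{at}+1/a)$ otherwise. Under the proviso both bounds are $O(t^{-c})$. Moreover, a history with $\Xi\le1$ is tame, because $\kappa_s\le m+\Xi/\epsilon_s$. Finally, $e^{-\beta\Xi}{\bf1}(\Xi\le1)\ge1-\beta\Xi$ for $\beta\ge1$. The tame lists of different times, with their error factors, thus carry a fraction $1-O(t^{-c})$ of the weight.

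{\it Initial condition.} To apply this with $a=i$ we need $R_i$ and $E_i$ at the birth of the node. Let
\[
S_s=\sum_jk_j(k_j+1),\qquad M_s=\sum_{{\rm links}\ jl}k_jk_l=\frac12\sum_jk_jR_j ,
\]
and let $R^0_i$, $E^0_i$ be the values at birth. Thus $R^0_{s+1}=\sum_{j\in U_s}(k_j+1)$, and $E^0_{s+1}$ is the number of links inside $U_s$. By (\ref{att}),
\begin{equation}\label{birth}
\langle R^0_{s+1}\rangle_s=\frac{S_s}{2s}[1+O(K_s/s)],\qquad
\langle E^0_{s+1}\rangle_s=\frac{m-1}{4m}\frac{M_s}{s^2}[1+O(K_s/s)] .
\end{equation}
The two sums have the exact increments
\begin{equation}\label{inc}
S_{s+1}-S_s=m(m+1)+2R^0_{s+1},\qquad
M_{s+1}-M_s=\sum_{j\in U_s}R_j+mR^0_{s+1}+E^0_{s+1}.
\end{equation}

First put $\Lambda_s=S_s/[m(m+1)s]-\ln s$. By (\ref{birth}) and (\ref{inc}), the increment of $\Lambda_s$ has conditional mean and conditional variance $O(K_sS_s/s^3)$. Its centered part $d_s$ is $O(K_s/s)$. By (\ref{mom}), $\|S_s\|_r=O(s\ln s)$, so $\|K_sS_s/s^3\|_r=O(s^{-3/2}\ln s)$. Rosenthal's inequality for martingale differences \cite{HH} states that, for $r\ge2$,
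\[
\Big\|\sum d_s\Big\|_r^r\le{\rm const}\,\Big(\Big\|\sum\langle d_s^2\rangle_s\Big\|_{r/2}^{r/2}+\sum\|d_s\|_r^r\Big).
\]
For the sum over times after $s$, with $r\ge4$, the right side is $O((s^{-1/2}\ln s)^{r/2})$. Hence there is a random variable $\Lambda$ with
\begin{equation}\label{Lam}
\|\Lambda_s-\Lambda\|_r=O(s^{-1/5})\qquad\text{for every }r.
\end{equation}

Next put $\mu_s=4M_s/[m^2(m+1)s]$. In the same way
\begin{equation}\label{mu}
\langle\mu_{s+1}-\mu_s\rangle_s=\frac{2(\ln s+\Lambda_s)}{s+1}+O\big(K_s(M_s+S_s)/s^3\big).
\end{equation}
The Cauchy-Schwarz inequality gives $R_j\le\sqrt{K_sS_s}$. Outside an event of negligible probability we have
\begin{equation}\label{crude}
K_s\le s^{0.6},\qquad\max_jR_j\le s^{0.8}.
\end{equation}
Averaging (\ref{mu}) gives $\langle\mu_{s+1}\rangle\le\langle\mu_s\rangle[1+O(s^{-1.4})]+O(\ln s/s)$, so $\langle\mu_s\rangle=O(\ln^2s)$. The error term in (\ref{mu}) therefore has mean absolute value $O(s^{-1.3})$. The increment of $M_s$ is nonnegative, is $O(s^{0.8})$ under (\ref{crude}), and has mean $O(\ln^2s)$. The martingale increments of $\mu_s$ thus have variances $O(s^{-1.1})$, which are summable. By (\ref{Lam}), the first term of (\ref{mu}) equals the increment of $(\ln s+\Lambda)^2$ up to $O(s^{-1.2})$ in mean. Consequently there is a random variable $V$ with
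\begin{equation}\label{V}
V_s\equiv\mu_s-(\ln s+\Lambda_s)^2,\qquad\|V_s-V\|_1=O(s^{-c}).
\end{equation}

Define three constants that depend only on $m$:
\begin{equation}
\gamma=\frac{m(m^2-1)}8,\qquad\lambda=\langle\Lambda\rangle,\qquad\nu={\rm Var}\,\Lambda+\langle V\rangle .
\end{equation}
With $\ell=\ln i+\lambda$, Eqs.~(\ref{birth}), (\ref{Lam}) and (\ref{V}) give, up to factors $1+O(i^{-c})$,
\begin{equation}\label{init}
\langle R_i^0\rangle=\frac{m(m+1)}2\,\ell,\qquad\langle E_i^0\rangle=\frac\gamma{2i}(\ell^2+\nu).
\end{equation}
Summing over $i$ shows that the mean number of triangles is asymptotic to $m(m^2-1)(\ln t)^3/48$, the value found for the multigraph in \cite{BR}.

{\it Clustering coefficients.} From now on $\simeq$ means equality up to a factor $1+O(t^{-c})$ and a negligible additive term. Take $a=i\ge t^\eta$ and $j=m$, so that $p=\sqrt{i/t}$ and $z=\ln(t/i)$. Inserting (\ref{init}) into (\ref{up1}) and (\ref{up2}), we get $P(k_i(t)=k)\simeq G_{m,k}$ and
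\begin{equation}\label{main}
\langle E_i(t);k_i(t)=k\rangle\simeq\frac\gamma{2i}\Big[(\ell^2+\nu)G_{m,k}+2\ell z\,G_{m+1,k}+z^2G_{m+2,k}\Big].
\end{equation}
This holds uniformly for $k\le t^{1/2-\eta}$, except that for $i>t-t^{1-\eta}$ and $k>m$ we claim only the upper bounds.

To obtain $\langle C_i\rangle$, multiply (\ref{main}) by $f_k$ and sum over $k$. For $i\ge t^{4\eta}$ the degrees above $t^{1/2-\eta}$ contribute negligibly to both sides, by (\ref{mom}) and the form of $G$. For $i>t-t^{1-\eta}$ both $1-p$ and $z$ are $O(t^{-\eta})$. The terms with $k>m$ are then a fraction $O(t^{-c})$ of the sum, and upper bounds on them suffice. We use $f_k=2\int_0^1y^{k-2}(1-y)\,dy$ and $\sum_kG_{j,k}y^k=v^j$, where $v=py/[1-(1-p)y]$. Changing the variable from $y$ to $v$ gives
\[
\sum_kf_kG_{j,k}=2p^2F_j(p),\qquad F_j(p)=\int_0^1\frac{v^{j-2}(1-v)}{p+(1-p)v}\,dv .
\]
Thus, uniformly for $t^{4\eta}\le i\le t$,
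\begin{equation}\label{Ci}
\boxed{\;\langle C_i(t)\rangle\simeq\frac{m(m^2-1)}{8t}\Big[(\ell^2+\nu)F_m(p)+2\ell z\,F_{m+1}(p)+z^2F_{m+2}(p)\Big].\;}
\end{equation}

Let us apply this to an old node, $i\sim t^\alpha$ with $0<\alpha<1$. We have $F_j(0)=1/[(j-1)(j-2)]$ for $j\ge3$. So for $m\ge3$ the ratio of $\langle C_i\rangle$ to the value (\ref{old}) tends to
\begin{equation}
\frac{m(m+1)}{(m-1)(m-2)}\,\alpha^2+2\,\frac{m+1}{m-1}\,\alpha(1-\alpha)+(1-\alpha)^2 .
\end{equation}
For $m=2$ we have $F_2(p)=\ln(1/p)+O(1)$, and therefore
\begin{equation}
\langle C_i(t)\rangle\sim\frac38\,\alpha^2(1-\alpha)\frac{(\ln t)^3}{t}.
\end{equation}
The mean field formula of \cite{FFH} is $O((\ln t)^2/t)$ for every node. The extra logarithm comes from rare histories in which a node closes a triangle at birth and then gains unusually few links.

Next we sum over nodes at fixed degree. Let $N_k$ be the number of nodes of degree $k$, and $T_k$ the sum of their $E_i$. Assume $m\le k\le t^{1/2-4\eta}$ and put $a=\lceil t^\eta\rceil$.

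For the oldest nodes, $i\le a$, we use (\ref{up1}) and (\ref{up2}) from time $a$. Here $\bar R_a$ and $\bar E_a$ are $O(a^2)$, the factor $e^{O(j\epsilon_a)}$ is at most $2^j$, and $G_{j,k}\le(kp)^j/k$ with $kp\to0$. Summing over $j\ge2$ gives
\begin{equation}\label{oldest}
\sum_{i\le a}\langle1+E_i(t);k_i(t)=k\rangle=O(a^4k/t)=O(t^{-4\eta}/k).
\end{equation}
For the youngest $t^{1-\eta}$ nodes, the three $G_{j,k}$ in (\ref{main}) are $O(k^{-3})$. These nodes contribute $O(t^{1-\eta}/k^3)$ to $\langle N_k\rangle$ and $O(t^{-c}/k^3)$ to $\langle T_k\rangle$, so upper bounds again suffice for them. The functions $G_{j,k}/i$ and $G_{m,k}$ are unimodal in $i$, with maxima $O(k/t)$ and $O(1/k)$. Replacing $\sum_{a<i\le t}$ by $\int_0^tdi$ therefore changes $\langle T_k\rangle$ by $O(ak\ln^2t/t)$ and $\langle N_k\rangle$ by $O(a/k)$. Relative to the values found next, all these errors are $O(t^{-c})$.

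The integral for $N_k$ gives the familiar $\langle N_k\rangle\simeq2m(m+1)t/[k(k+1)(k+2)]$. For $T_k$, note that $di/(2i)=dp/p$ and that $kG_{j,k}(p)/p$ is the Beta$(j,k-j+1)$ density. Under this density $z=-2\ln p$ is distributed as $z_j=\sum_{l=j}^k2\xi_l/l$, where the $\xi_l$ are independent exponential variables of mean one. The empty sum $z_j=0$ accounts for the terms that are absent when $j>k$. With $L=\ln t+\lambda$ we have $\ell=L-z$, so
\begin{equation}\label{Tk}
\langle T_k\rangle\simeq\frac\gamma k\Big\langle(L-z_m)^2+\nu+2z_{m+1}(L-z_{m+1})+z_{m+2}^2\Big\rangle .
\end{equation}
Put $h_k=\sum_{l=m+1}^k1/l$. Then $\langle z_{m+1}\rangle=2h_k$, $\langle z_m\rangle=2h_k+2/m$, and
\[
\langle z_m^2-z_{m+1}^2\rangle=\frac8{m^2}+\frac{8h_k}m,\qquad\langle z_{m+1}^2-z_{m+2}^2\rangle=\frac{8h_k}{m+1}.
\]
The average in (\ref{Tk}) therefore equals $\Phi(t)+8h_k/[m(m+1)]$, where
\begin{equation}
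\Phi(t)=\Big(\ln t+\lambda-\frac2m\Big)^2+\nu+\frac4{m^2}.
\end{equation}
The mean clustering of all nodes of degree $k$ in the ensemble is $C(k)=f_k\langle T_k\rangle/\langle N_k\rangle$. Uniformly for $m\le k\le t^{1/2-4\eta}$ we obtain
\begin{equation}\label{Ck}
\boxed{\;C(k)\simeq\frac{m-1}{8t}\,\frac{(k+1)(k+2)}{k(k-1)}\Big[\Phi(t)+\frac{8h_k}{m(m+1)}\Big].\;}
\end{equation}
The value (\ref{old}) is thus reached only at large degrees. At $k=2$ the clustering is asymptotically six times larger.

For the whole network, $tC=\sum_kf_kT_k$. The sum $\sum_kT_k$ is three times the number of triangles, so for any $k_0$
\begin{equation}\label{tail}
\sum_{k>k_0}f_k\langle T_k\rangle=O(k_0^{-2}\ln^3t).
\end{equation}
Using this with $k_0=t^{1/4}$, and (\ref{Tk}) for smaller degrees, we get
\begin{equation}\label{C}
\boxed{\;t\langle C\rangle=A_m\Phi(t)+2(m-1)\sum_{k\ge m}\frac{h_k}{k^2(k-1)}+O(t^{-c}),\;}
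\end{equation}
where $A_m=\gamma\sum_{k\ge m}f_k/k$ is the constant (\ref{Am}). In closed form,
\[
A_m=\frac{m(m^2-1)}4\Big[\frac1{m-1}+\sum_{k=1}^{m-1}\frac1{k^2}-\frac{\pi^2}6\Big].
\]
This number is irrational, so neither (\ref{old}) nor (\ref{mf}) is asymptotically exact for any $m$. For example, $A_2=3-\pi^2/4\approx0.533$, while those formulas give $0.125$ and $27/43\approx0.628$. For large $m$ both $A_m$ and $A_m^{\rm MF}$ equal $m/8+5/24+O(1/m)$, so the theory of \cite{FFH} has the first two terms of this expansion right.

{\it Fluctuations.} We finally ask how $C$ varies from one network to another. Let $T'_k$ be the part of $T_k$ due to triangles that nodes acquire after their birth. Write $tC=Y+Y'$, where $Y=\sum_if_{k_i}E^0_i$ and $Y'=\sum_kf_kT'_k$.

We first show that $Y'/\ln t$ tends to a constant. Setting $\bar E_a=0$ in the derivation of (\ref{main}) removes the terms $(L-z_m)^2+\nu$ from (\ref{Tk}). Hence
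\begin{equation}\label{Tp}
\langle T'_k\rangle=\frac{4\gamma h_k}k\ln t+O\Big(\frac{\ln^2k}k\Big),\qquad k\le t^{1/4}.
\end{equation}

Call a sequence $X_s$ {\it self-averaging} if $\|X_s-\langle X_s\rangle\|_1=o(\ln s)$. Suppose that
\begin{equation}\label{crit}
\langle X_{s+1}-X_s\rangle_s=\frac{J_s-\rho X_s}s,\qquad\langle(X_{s+1}-X_s)^2\rangle=O\Big(\frac{\ln s}s\Big),
\end{equation}
where $\rho>0$ is a constant and $J_s$ is self-averaging. Then $X_s$ is self-averaging as well. To see this, iterate the centered equation. Apart from a vanishing initial term, $X_t-\langle X_t\rangle$ is a sum of the terms $(J_s-\langle J_s\rangle)/s$ and of martingale increments, with deterministic weights $O((s/t)^\rho)$. The first part is $o(\ln t)$ in mean, and the second has variance $O(\ln t)$.

We apply this at fixed $k$, with constants that may depend on $k$. Let $Q_k\le S_s$ be the sum of $R_i$ over the nodes of degree $k$. Let $\Delta$ denote the increment in one step. Summing (\ref{hit}) and (\ref{miss}) over nodes gives
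\begin{align*}
\langle\Delta Q_k\rangle_s&=\frac{k-1}{2s}(Q_{k-1}+mN_{k-1}-Q_k)+\delta_{km}\frac{S_s}{2s},\\
\langle\Delta T'_k\rangle_s&=\frac{k-1}{2s}\Big(T'_{k-1}+\frac{m-1}{2ms}Q_{k-1}\Big)-\frac k{2s}T'_k .
\end{align*}
Quantities with index $m-1$ vanish, and each term carries a factor $1+O(K_s/s)$. These equations have the form (\ref{crit}) for $X=Q_k/s$ with $\rho=(k+1)/2$, and for $X=T'_k$ with $\rho=k/2$. The error terms contribute $o(1)$ to $J_s$ in mean.

The second condition in (\ref{crit}) holds in both cases. We have $|\Delta Q_k|=O(K_s)$ and $\langle|\Delta Q_k|\rangle_s=O(S_s/s)$, while $|\Delta T'_k|=O(1)$ and $\langle|\Delta T'_k|\rangle=O(\ln s/s)$. Now $N_k/s$ is bounded, and $S_s/s$ is self-averaging by (\ref{Lam}). By induction on $k$, all $Q_k/s$ and all $T'_k$ are self-averaging. Large degrees are controlled by (\ref{tail}) and (\ref{Tp}), so in mean
\begin{equation}\label{Yp}
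\frac{Y'}{\ln t}\to4\gamma\sum_k\frac{f_kh_k}k .
\end{equation}

To treat $Y$, put $b=\lceil t^{4/5}\rceil$. The nodes $i\le b$ contribute $o(1)$ to $\langle Y\rangle$. This follows from (\ref{main}), (\ref{oldest}), (\ref{tail}) and the bound $F_j(p)\le1+\ln(1/p)$. Call a node $i>b$ {\it marked} if $E^0_i\ge1$, and let $q_s$ be the conditional probability that node $s+1$ is marked.

Two links inside $U_s$ either share a node or are disjoint. By (\ref{att}),
\[
P_s(E^0_{s+1}\ge2)=O\Big(\sum_jk_jR_j^2/s^3+M_s^2/s^4\Big)=O\big(M_s\max_jR_j/s^3\big),
\]
which has mean $O(s^{-1.1})$ by (\ref{crude}). So, with probability tending to one, all marked nodes have $E_i^0=1$. Together with (\ref{birth}), (\ref{Lam}) and (\ref{V}), the same bound gives
\begin{equation}\label{qhat}
\sum_{s=b}^{t-1}\langle|q_s-\hat q_s|\rangle\to0,\qquad
\hat q_s=\min\Big\{1,\;\frac\gamma{2s}\big[(\ln s+\Lambda_b)^2+V_b\big]\Big\}.
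\end{equation}
The numbers $\hat q_s$ are nonnegative and are determined at time $b$.

We compare the marked nodes with an ideal system. In it, given the network at time $b$, node $s+1$ is marked independently with probability $\hat q_s$. The degrees of marked nodes start from $m$ and evolve independently, with the one-step transition matrix $G(\sqrt{s/(s+1)})$. The final degree of a marked node $i$ then has the distribution $G_{m,k}(\sqrt{i/t})$.

Suppose the two systems agree at time $s$, and let $H_s$ be the total degree of the marked nodes. In either system a marked node $i$ gains one link with probability $k_i/(2s)+O(k_iK_s/s^2)$. In either system the marked nodes gain two or more links in total with probability $O(H_s^2/s^2)$.

It remains to bound the probability that a link is gained and a mark is created in the same step. Every node is the younger end of at most $m$ links, so $M_s=O(sK_s)$ and $q_s=O(K_s/s)$. In the network the probability is at most a sum over marked $i$ of terms $O(k_iR_i/s^2+k_iM_s/s^3)$, where $R_i\le k_iK_s$. In the ideal system it is at most $|q_s-\hat q_s|+O(q_sH_s/s)$.

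The next steps of the two systems can therefore be coupled so that they differ with probability
\[
O\big(|q_s-\hat q_s|+H_s^2K_s/s^2\big).
\]
With probability tending to one there are at most $\ln^4t$ marked nodes, by (\ref{init}). Likewise, by (\ref{mom}), their degrees are at most $t^{1/9}$, and $K_s\le s^{0.6}$ for all $b\le s\le t$. While these bounds hold, the terms $H_s^2K_s/s^2$ add up to $O(t^{1/4}b^{-0.4})=o(1)$. With (\ref{qhat}), the systems agree up to time $t$ with probability tending to one.

In the ideal system, given the network at time $b$, $Y$ is a sum of independent terms lying in $[0,1]$. Its conditional mean and variance are evaluated as in (\ref{Tk}), with $\Lambda_b$ and $V_b$ in place of $\lambda$ and $\nu$. Degrees above $t^{1/20}$ contribute $o(1)$, and so does the missing range $i\le b$. Up to a term bounded in probability, the mean is
\[
A_m\ln^2t+\Big[2A_m\Big(\Lambda_b-\frac2m\Big)-4\gamma\sum_k\frac{f_kh_k}k\Big]\ln t .
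\]
The variance divided by $\ln^2t$ tends in probability to
\begin{equation}
\sigma_m^2=\gamma\sum_{k\ge m}\frac{f_k^2}k=\frac{m(m^2-1)}2\sum_{k\ge m}\frac1{k^3(k-1)^2}.
\end{equation}
The terms are bounded and the variance diverges, so the Lindeberg central limit theorem applies conditionally. Since $\Lambda_b\to\Lambda$, adding (\ref{Yp}) gives the convergence in distribution
\begin{equation}\label{law}
\boxed{\;\frac{tC-A_m(\ln t)^2}{\ln t}\;\longrightarrow\;2A_m\Big(\Lambda-\frac2m\Big)+\sigma_mZ,\;}
\end{equation}
where $Z$ is a standard normal variable independent of $\Lambda$. In particular $tC/(\ln t)^2\to A_m$ in probability, so the constant (\ref{Am}) also describes a single large network.

The limit is not Gaussian. (For trees, a non-Gaussian behavior of the sum of squared degrees was found in \cite{Zhang}.) Let $\Omega_N$ be the event that node $1$ is linked to all of the nodes $2,\dots,N$. Since $(s-1)/D_s\ge1/(2m)$, we have $P(\Omega_N)\ge(2m)^{-N}$. At all times $P_s(1\in U_s)\ge1-[1-k_1/(2ms)]^m$. Hence $y_s=1/(k_1(s)-1)$ satisfies
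\[
\langle y_{s+1}\rangle_s\le\Big(1-\frac1{2s}\Big)y_s+\frac1{s^2},
\]
and its mean given $\Omega_N$ is $O(1/\sqrt{Ns})$ for $s\ge N$. By Markov's inequality there is a constant $c_0>0$ such that, given $\Omega_N$, we have $\Lambda_s\ge3c_0N-\ln s$ with probability at least $1/2$. Take $s=\lfloor e^{c_0N}\rfloor$. By (\ref{Lam}) with $r$ large, $P(|\Lambda_s-\Lambda|>1)=o((2m)^{-N})$. Therefore
\[
P(\Lambda>c_0N)\ge\tfrac13(2m)^{-N}\qquad\text{for large }N,
\]
and the upper tail of the limit (\ref{law}) decays no faster than exponentially.

The first term in (\ref{law}) is fixed by the early growth of the network. In the urn version of the model, a term of this kind alone governs the fluctuations of the total number of triangles \cite{DT}. The coefficient $C$ is dominated by only about $(\ln t)^2$ triangles at nodes of low degree, and their counting noise gives a Gaussian term of the same order.

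{\it Conclusions.} By summing over the degree histories of a node, we have derived the clustering of BA networks as a function of age (\ref{Ci}), as a function of degree (\ref{Ck}), and for the whole network (\ref{C}). The leading terms are explicit. All logarithmic corrections are expressed through two constants $\lambda$ and $\nu$, which are defined by convergent limits but have not been found in closed form. The local formulas omit the oldest $t^{4\eta}$ nodes and the degrees above $t^{1/2-4\eta}$, with $\eta$ arbitrarily small, while the results for $C$ include all nodes. Mean field theory misses the leading constant of $C$ for every $m$, and for $m=2$ it misses the order of magnitude of the mean clustering of old nodes. The relative fluctuations of $C$ decay only as $1/\ln t$ and follow the non-Gaussian law (\ref{law}).

\begin{thebibliography}{99}
\bibitem{review} R. Albert and A.-L. Barab\'asi, Rev. Mod. Phys. {\bf 74}, 47 (2002).
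\bibitem{BA} A.-L. Barab\'asi and R. Albert, Science {\bf 286}, 509 (1999).
\bibitem{WS} D. J. Watts and S. H. Strogatz, Nature {\bf 393}, 440 (1998).
\bibitem{KE} K. Klemm and V. M. Egu\'{\i}luz, Phys. Rev. E {\bf 65}, 057102 (2002).
\bibitem{SAK} G. Szab\'o, M. Alava and J. Kert\'esz, Phys. Rev. E {\bf 67}, 056102 (2003).
\bibitem{BPS} A. Barrat and R. Pastor-Satorras, {\it Rate equation approach for correlations in growing network models}, arXiv:cond-mat/0410646.
\bibitem{FFH} A. Fronczak, P. Fronczak and J. A. Ho\l yst, {\it Mean-field theory for clustering coefficients in Barab\'asi-Albert networks}, arXiv:cond-mat/0306255.
\bibitem{FAB} R. M. Ferreira, R. M. C. de Almeida and L. G. Brunnet, {\it Analytic solutions for links and triangles distributions in finite Barab\'asi-Albert networks}, arXiv:1606.04913.
\bibitem{BR} B. Bollob\'as and O. Riordan, {\it Mathematical results on scale-free random graphs}, in {\it Handbook of Graphs and Networks}, edited by S. Bornholdt and H. G. Schuster (Wiley-VCH, 2003).
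\bibitem{EN} N. Eggemann and S. D. Noble, {\it The clustering coefficient of a scale-free random graph}, arXiv:0804.3032.
\bibitem{GS} A. Garavaglia and C. Stegehuis, {\it Subgraphs in preferential attachment models}, arXiv:1806.10406.
\bibitem{DT} P. S. Dey and G. Terlov, {\it Limiting distributions of triangle counts in linear preferential attachment models}, arXiv:2605.28776.
\bibitem{KP} A. Krot and L. Ostroumova Prokhorenkova, {\it Local clustering coefficient in generalized preferential attachment models}, arXiv:1507.07771.
\bibitem{Mori} T. F. M\'ori, Combin. Probab. Comput. {\bf 14}, 339 (2005).
\bibitem{AGS} K. B. Athreya, A. P. Ghosh and S. Sethuraman, {\it Growth of preferential attachment random graphs via continuous-time branching processes}, arXiv:math/0701649.
\bibitem{HH} P. Hall and C. C. Heyde, {\it Martingale Limit Theory and Its Application} (Academic Press, 1980), Theorem 2.12.
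\bibitem{Zhang} P. Zhang, {\it The Zagreb index of several random models}, arXiv:1901.04657.
\end{thebibliography}

\end{document}
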